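# Continuous transition from damage to fragmentation in strongly adhering shrinking layers

Claude

*Autonomous unpublished manuscript*

## Abstract

A brittle layer that shrinks on a rigid substrate first accumulates cracks and then falls apart. Simulations indicate that these two regimes are separated by a continuous phase transition. We prove this for a square lattice version of the discrete element model, with inertia, damping, untruncated elastic interactions and threshold breaking, at every sufficiently large finite adhesion strength. There is a single critical damage. The order parameter vanishes there, and the correlation length and average fragment mass diverge from both sides, all between power law bounds. At the critical damage, cracks and fragments span rectangles of every size with probabilities bounded away from zero and one. The fragment mass distribution has a power law bounded tail at this point and an exponentially bounded tail beyond it. The main tool is a new correlation inequality: Harris' inequality for spanning paths survives weak interactions of either sign. The exponents are bounded, but their exact values are not determined.

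## 1 Introduction

A heterogeneous solid under increasing load can keep one dominant piece in spite of many cracks, or it can disintegrate. For impact loading, simulations identified the change from one outcome to the other as a continuous phase transition [1]. Drying or cooling layers attached to a substrate break up much more gradually. Spring and block models of such layers have a long history, and they display transitions in crack morphology and fragment statistics [2, 3].

Szatmári, Nakahara, Kitsunezaki and Kun [4] recently simulated shrinking layers of four sizes. Their finite size scaling points to a continuous transition at a critical fraction $d_c$ of broken cohesive elements, with exponents near those of planar percolation. At infinite adhesion this is expected, because the elements then break independently. At finite adhesion, however, comparison with independent breaking leaves an interval of damage undecided, and the transition lies inside it. Small samples cannot settle the matter. For fracture without a substrate, percolation-like scaling has been argued to be only a finite size crossover [5].

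Existing percolation theorems do not settle it either. The theory of planar critical points rests on positive association, that is, on the Harris–FKG inequality [6]. It is assumed in the general crossing theorem of Köhler-Schindler and Tassion [7] and in Baldasso's criterion for the absence of a critical infinite cluster [8]. We cannot assume it here, since a micro-crack loads some neighbours and unloads others. Without positive association, sharp transitions have been proved in particular models [9, 10], and coexistence of infinite clusters has been excluded in the half-plane [11]. The closest result is due to Beffara and Gayet [12], who obtained crossing bounds at all scales for small perturbations of independent site percolation. They require an exact symmetry between the two states, which a cracking layer does not have.

Here we prove that the transition is sharp and continuous at strong but finite adhesion, using neither positive association nor a symmetry between broken and intact elements. With $\Delta=|d-d_c|$ and an exponent $a>0$, the order parameter, correlation length and average fragment mass satisfy

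$$P_\infty\le C\Delta^{a},\qquad \xi\ge c\,\Delta^{-1-a},\qquad M_{av}\ge c\,\Delta^{-1/3},$$

together with power law bounds in the opposite direction. The full theorem is stated in Section 6. Section 3 derives a mixing property from the equations of motion, Section 4 turns it into a correlation inequality, and Section 5 uses this inequality to control the crack pattern at all scales.

## 2 Modeling the shrinking layer

Square elements of unit size and mass occupy the sites of a periodic square lattice. Each is tied to the substrate by a spring of stiffness $D_s$. Neighbours are joined by beams of longitudinal stiffness $D_b$ and transverse stiffness $D_\perp\in[0,D_b]$, whose natural length decreases at rate $s>0$. Starting from rest, the displacements obey

$$\ddot{\mathbf u}_i+\zeta\dot{\mathbf u}_i+D_s\mathbf u_i=\mathbf F_i,\qquad 
\mathbf F_i=\sum_j\big[D_b\,\varepsilon_{ij}\mathbf n_{ij}+D_\perp(\mathbf u_j-\mathbf u_i)_\perp\big].\tag{1}$$

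The sum runs over the intact beams at $i$. Here $\zeta\ge0$ is the damping, $\mathbf n_{ij}$ is the lattice vector from $i$ to $j$, and $\varepsilon_{ij}=st+(\mathbf u_j-\mathbf u_i)\cdot\mathbf n_{ij}$ is the strain.

A beam is removed when its strain reaches its threshold. The thresholds are positive and independent, with distribution $P_{th}$ and density $p_{th}$. We assume that $\log p_{th}$ is a Lipschitz function of $\log\varepsilon$ for all $\varepsilon>0$ with $P_{th}(\varepsilon)\le3/4$. This includes every Weibull law and the uniform law on an interval $[0,\varepsilon_{max}]$.

Compared with Ref. [4], the disorder is placed in the thresholds instead of the geometry, the forces are linear, and rotations and contact forces are omitted.

Define $t_*$ by $P_{th}(st_*)=2/3$. Our small parameter is

$$\kappa=\frac{16D_bt_*}{\sqrt{D_s}}=16\,t_*\sqrt{D_b}\,\Big(\frac{D_s}{D_b}\Big)^{-1/2}.\tag{2}$$

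At fixed $s$ and $D_b$, it tends to zero as the adhesion strength $D_s/D_b$ grows.

Observables are taken in the limit of infinite system size. The damage $d$ is the probability that a given beam is broken. Fragments are clusters of intact beams, and cracks are clusters of the dual bonds crossing broken beams. If $\mathcal C$ is the fragment containing the origin and $|\mathcal C|$ its mass, we set

$$P_\infty=\mathbb P(|\mathcal C|=\infty),\qquad M_{av}=\mathbb E\big[\,|\mathcal C|\ \big|\ |\mathcal C|<\infty\big].$$

These are the infinite volume counterparts of the relative mass of the largest fragment and of the moment ratio $M_2/M_1$ used in Ref. [4].

We write $\Lambda_n=[-n,n]^2$, and $|e-e'|$ for the $\ell^1$ distance between bond midpoints. There are $8r$ bonds at distance $r$ from a given bond. Positive constants $c,C$ may change from line to line. They are absolute in Sections 4 and 5, and may depend on $s$ and $P_{th}$ elsewhere.

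## 3 The effect of adhesion strength on the correlation of breaking events

Fix $t\le t_*$. A *history* assigns a breaking time $\tau_e\in(0,t]\cup\{\infty\}$ to every beam. For any prescribed history, Eq. (1) is linear and determines all strains.

**Lemma 1.** *Let $\kappa\le1/4$. In every history, $|\dot\varepsilon_e-s|\le2\kappa s$. If two histories agree at distances less than $r\ge1$ from $e$, their strain rates at $e$ differ by at most $4s\kappa^r$.*

*Proof.* Let $K$ be the impulse response of the left side of Eq. (1). Its energy does not increase, so $|K|\le D_s^{-1/2}$. Since $\dot{\mathbf u}_i(t)=\int_0^tK(t-t')\,d\mathbf F_i(t')$, the speed of an element is at most $D_s^{-1/2}$ times the total variation of its force.

Let $v$ be the largest speed up to time $t$. The force of a beam starts from zero, changes at rate at most $D_b(s+2v)$, and is switched off at most once. Its total variation is therefore at most $2D_bt_*(s+2v)$. Adding four beams gives $v\le\kappa(s+2v)/2$. Hence $v\le\kappa s$, which proves the first claim.

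Now subtract the equations for two histories. Suppose the four beams of an element have the same breaking times in both. The same estimate bounds its velocity difference by $\kappa$ times the largest difference among itself and its neighbours. All differences are at most $2\kappa s$, and this step can be iterated $r-1$ times from either end of $e$. ∎

Let $\omega_e=1$ for an intact beam and $\omega_e=0$ for a broken one. We call a law $\mu$ of $\omega$ *$\delta$-mixing* if, for every bond $e$ and all configurations $\eta,\eta'$ on any finite set of other bonds,

$$\big|\mu(\omega_e=1\mid\eta)-\tfrac12\big|\le\delta,\qquad
\big|\mu(\omega_e=1\mid\eta)-\mu(\omega_e=1\mid\eta')\big|\le\delta^{\,r},\tag{3}$$

where $r$ is the distance from $e$ to the nearest disagreement of $\eta$ and $\eta'$.

**Lemma 2.** *Fix $0<\delta<1/6$ and let $\kappa$ be sufficiently small. The infinite volume law at time $t\le t_*$ exists, has all lattice symmetries, and satisfies*

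$$|\mathbb P(\omega_e=0\mid\eta)-P_{th}(st)|\le C\kappa.\tag{4}$$

*In the time window $|P_{th}(st)-\frac12|\le\delta/2$ it is $\delta$-mixing, and every intact beam breaks at a conditional rate between $c$ and $C$.*

*Proof.* Work first on a finite torus. By Lemma 1 all strains increase strictly. Given the past, an intact beam thus breaks at rate $p_{th}(\varepsilon_e)\dot\varepsilon_e/(1-P_{th}(\varepsilon_e))$, which gives the rate bounds. The probability density of a history is

$$\prod_{\tau_e\le t}p_{th}\big(\varepsilon_e(\tau_e)\big)\,\dot\varepsilon_e(\tau_e)\ \prod_{\tau_e=\infty}\big[1-P_{th}(\varepsilon_e(t))\big].$$

Indeed, the map from breaking times to thresholds has a triangular Jacobian when the beams are ordered in time.

Divide each factor by its value for the unperturbed strain $\varepsilon_e(t')=st'$, and call the logarithm of the ratio $\varphi_e$. By Lemma 1 and the assumption on $p_{th}$, we have $|\varphi_e|\le C\kappa$. Moreover, changing $\tau_y$ with $y\ne e$ changes $\varphi_e$ by at most $C\kappa^{|e-y|}$. Thus $\sum_e\varphi_e$ varies by at most $C\kappa$ with any single breaking time, and Eq. (4) follows.

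For $x\neq y$, the mixed difference of $\sum_e\varphi_e$ in $\tau_x$ and $\tau_y$ is at most

$$C\sum_e\kappa^{\max(|e-x|,|e-y|)}\le\kappa^{|x-y|/3}=:J_{xy}.$$

Set $J_{xx}=0$. Then $J_{xy}$ bounds the effect of $\tau_y$, in total variation, on the conditional law of $\tau_x$ given all other times. This stays true after conditioning on $\eta$, which only restricts the ranges of some of the times.

We use Dobrushin's comparison theorem [13, Theorem 8.20]. Suppose one system has influences bounded by a matrix $J$ with row sums below one, and the single-site conditional laws of a second system differ from its own by at most $b_y$ at site $y$. Then the two laws of $\tau_e$ differ by at most $\sum_y\sum_{k\ge0}(J^k)_{ey}b_y$.

For the conditionings $\eta$ and $\eta'$, we take $b_y=1$ at disagreements and $b_y=0$ elsewhere. For small $\kappa$ we have $\sum_yJ_{xy}\kappa^{-|x-y|/4}\le\frac12$, so the difference is at most $\kappa^{r/4}\le\delta^r$. Together with Eq. (4), this proves Eq. (3) in the window.

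Finally, the iteration in Lemma 1 also compares two tori of sides at least $n$, with an error $C\kappa^{cn}$ near the origin. The comparison theorem then shows that local probabilities converge as $n\to\infty$. All bounds are uniform in $n$. ∎

We shall use three consequences of Eq. (3).

- Changing one bond changes the probability of a finite configuration by at most a factor $2$. We call this *finite energy*.
- The probability of an event depending on $N$ bonds changes by at most $N\delta^r$ under conditioning at distance $r$ or more.
- The same probability is within $N\delta$ of its value for independent percolation at density $1/2$.

The last two follow by coupling the bonds one at a time.

We refer to intact bonds and dual crack bonds as the two *colours*. Equation (3) holds for both.

## 4 Positive correlation of spanning paths

Fix a colour and call its bonds open. Fix also an integer mesh $w\ge1$. A *connection event* states that an open path joins $S$ to $T$ inside a closed rectangle $R$. Here $R$ has its corners in $w\mathbb Z^2$, and the terminals $S,T\subset\partial R$ are disjoint unions of closed edges of the coarse grid $w\mathbb Z^2$. A family of such events is *admissible* if any two of its rectangles are disjoint or have overlapping interiors.

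**Proposition 1.** *There is $\delta_0>0$ with the following property. Let $\mu$ be $\delta$-mixing with $\delta\le\delta_0$. Let $A_1,\dots,A_k$, with $k\le7$, be admissible and lie in a square of side $n$. Then*

$$\mu(A_1\cap\dots\cap A_k)\ge\mu(A_1)\cdots\mu(A_k)-Cn^2e^{-w}.\tag{5}$$

By induction it suffices to prove $\operatorname{Cov}(f,g)\ge-Cn^2e^{-w}$, where $f$ and $g$ are the indicators of $A_1\cap\dots\cap A_{k-1}$ and of $A_k$. We interpolate the covariance by resampling, as is customary in the study of noise sensitivity [14], but we resample whole blocks. A block contributes a definite positive amount when $f$ and $g$ both depend on one of its bonds. Negative contributions are of order $\delta$. A local modification, in the spirit of Aizenman and Grimmett [15], pays for them with nearby positive ones.

Restrict $\mu$ to the bonds within distance $w$ of the square, and intersect all sets below with this region. Let $\square_v=v+\Lambda_{16}$, and let the block $Q_v$ consist of the bonds touching $\square_v$. The diamond $B_r(v)$ consists of the bonds with both ends within $\ell^1$ distance $r$ of $v$. Set $r_0=36$, so that $Q_v\subset B_{r_0}(v)$. A set of bonds is *pivotal* for $f$ if $f=0$ when they are all closed and $f=1$ when they are all open.

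For a set of bonds $W$, let $P_W$ be the law of two samples $\omega,\omega'$ of $\mu$ which agree outside $W$ and are conditionally independent on $W$:

$$P_W(\omega,\omega')=\frac{\mu(\omega)\mu(\omega')}{\mu(\omega|_{W^c})}\,\mathbf 1\{\omega|_{W^c}=\omega'|_{W^c}\}.\tag{6}$$

We need two events for such a pair.

- $\Pi_{v,r}$: the diamond $B_r(v)$ is pivotal for $f$ in $\omega$ and for $g$ in $\omega'$.
- $G_{v,e}$, for $e\in Q_v$: the function $f$ depends on $e$ when $\omega$ is fixed outside $Q_v$, and $g$ depends on $e$ when $\omega'$ is fixed outside $Q_v$.

**Lemma 3.** *Let $r_0\le r\le10^{-5}w$. For each $v$ there is a deterministic vertex $v'$ within distance $Cr$ such that*

$$P_W(\Pi_{v,r})\le C^r\sum_{e\subset\square_{v'}}P_{W_e}(G_{v',e})\tag{7}$$

*whenever each $W_e$ differs from $W$ only inside $B_{3r_0}(v)\cup B_{3r_0}(v')$.*

*Proof. Step 1: the centre.* Consider the distances from $v$ to the nearest vertical and the nearest horizontal grid line. Choose $\rho\in\{r,20r,400r\}$ so that neither lies in $(\rho,20\rho]$. Project $v$ onto those of the two lines that are within distance $\rho$, and call the result $o$. Put $v'=o+(\pm18,\pm18)$ and $B=B_{8\rho}(v')$.

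For any choice of signs, $B$ contains $B_{5\rho}(v)$, and it meets only grid lines through $o$. Every rectangle $R_i$ meeting $B$ therefore contains $o$. By admissibility, no two of these rectangles lie on opposite sides of a line through $o$. We can thus choose the signs so that $Q_{v'}$ is in the interior of all of them. Since $B$ has diameter less than $w$, it meets at most one of $S_i$ and $T_i$.

*Step 2: the sources.* Call the vertices at $\ell^1$ distance $j$ from $v'$ the $j$th ring, and the ring $j=8\rho$ the outer ring. On $\Pi_{v,r}$, the set $B$ is pivotal for both functions. Evaluate $A_i$ in $\omega$ for $i<k$, and $A_k$ in $\omega'$.

Consider an event $A_i$ that fails when $B$ is closed. It holds when $B$ is open. Hence there are vertices $a_i,b_i\in R_i$ on the outer ring, joined respectively to $S_i$ and $T_i$ by open paths in $R_i$ that use no bond of $B$. These paths may have length zero: a terminal that enters the diamond is long enough to meet the outer ring, and we then take a vertex of this intersection. We have $a_i\ne b_i$, since otherwise $A_i$ would hold with $B$ closed. Altogether there are at most $14$ such vertices, which we call sources.

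*Step 3: disjoint paths.* Use coordinates $(x,y)$ centred at $v'$. Suppose at most $14$ vertices of a ring $j\ge16$ are occupied. In each quadrant choose an unoccupied vertex of this ring off the axes, called the gap. An occupied vertex whose $|x|$ exceeds that of the gap steps to smaller $|x|$. Every other occupied vertex steps to smaller $|y|$. This maps the occupied vertices injectively to ring $j-1$, and only vertices on an axis are mapped to an axis.

On even rings choose gaps with $|x|\le15$, and on odd rings choose gaps with $|y|\le15$. Any coordinate whose absolute value exceeds $15$ then decreases in absolute value within two steps. Start from the sources and stop each path on its first visit to $\square_{v'}$. We obtain vertex-disjoint paths along which $|x|$ and $|y|$ never increase.

A path whose source lies in $R_i$ stays in $R_i$. The sides of $R_i$ that meet $B$ are at distance $18$ from $v'$. The path can therefore touch $\partial R_i$ only in its first two vertices, and only if it starts on that side. Terminals have no endpoints in $B$ other than $o$, which is far from the outer ring. Consequently, such a path touches $S_i$ or $T_i$ only if its source belongs to that terminal.

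*Step 4: the modification.* Let $Z$ consist of $B_{3r_0}(v)\cup B_{3r_0}(v')$ and all bonds of $B$ touching the outer ring or one of the paths. Then $|Z|\le Cr$. In both $\omega$ and $\omega'$, open the paths and close the rest of $Z$.

Each $A_i$ now has the same status as when all of $B$ is closed. To see this, note first that the unmodified open bonds of $B$ are cut off from the outer ring, and cannot meet both terminals. Each new path is a dead end. A self-avoiding connection from $S_i$ to $T_i$ can use it only to run from a terminal to its source, which must then lie in $R_i$. By Step 3 the source already belongs to that terminal, so this piece is unnecessary.

In particular, $f=0$. Opening all bonds inside $\square_{v'}$ joins every $a_i$ to $b_i$ within $R_i$ and gives $f=1$. Hence $f$ depends on some bond $e\subset\square_{v'}$.

The function $g$ depends on the same bond. Close the last bond of every path except those from $a_k$ and $b_k$; these last bonds belong to $Q_{v'}$. The graph $\square_{v'}$ is 2-connected, so it contains a self-avoiding path through $e$ between the two remaining endpoints. Opening this path gives $g=1$. Closing $e$ again leaves only dead ends and gives $g=0$. Thus the modified pair lies in $G_{v',e}$.

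*Step 5: the cost.* The modified pair agrees outside $W_e$. By Eq. (6) and finite energy, its weight under $P_{W_e}$ is at least $C^{-r}$ times the original weight under $P_W$. There are at most $C^r$ choices of the source set and of the original states on $Z$. Summation gives Eq. (7). ∎

*Proof of Proposition 1.* Write $f_W=\mu(f\mid\omega|_{W^c})$ and $\Phi(W)=\mu(f_Wg_W)$. Switch on each block $Q_v$ at an independent exponential time of rate one, and let $H_u$ be the union of the blocks switched on by time $u$. The mean of $\Phi(H_u)$ goes from $\mu(fg)$ at $u=0$ to $\mu(f)\mu(g)$ at $u=\infty$. Differentiating in $u$ gives

$$\operatorname{Cov}(f,g)=\int_0^\infty\sum_v\mathbb E\big[\Phi(H_u)-\Phi(H_u\cup Q_v)\big]\,du.\tag{8}$$

Fix $H$ and $Q=Q_v$, and put $W=H\cup Q$ and $V=Q\setminus H$. The bracket vanishes if $V$ is empty. Otherwise it is the average over $\eta=\omega|_{W^c}$ of $\operatorname{Cov}(f_H,g_H\mid\eta)$, where $f_H$ and $g_H$ are functions of $\omega|_V$.

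Given $\eta$, define a function $f^0$ of $\omega|_V$ by averaging $f$ differently. The bonds of $W\setminus Q$ are drawn from $\mu(\cdot\mid\eta)$, regardless of $\omega|_V$, and those of $Q\cap H$ are independent and fair. Define $g^0$ likewise. Both functions are increasing. Let $p_r^f$ be the probability, given $\eta$, that $B_r(v)$ is pivotal for $f$. We claim that

$$|f_H-f^0|\le C\sum_{r\ge r_0}\beta_r\,p_r^f,\qquad\beta_r=r\,\delta^{\max(1,\,r-r_0)}.\tag{9}$$

Sample $W\setminus Q$ in order of decreasing distance from $v$, and then sample $Q\cap H$. Consider a bond, and let $r\ge r_0$ be minimal such that $B_r(v)$ contains it. By Eq. (3), the two sampling rules for this bond differ by at most $\delta^{\max(1,r-r_0)}$. Exchange the rules one bond at a time, using the rule of $f^0$ before that bond and the rule of $f_H$ after it. At this step all bonds outside $B_r(v)$ have already been drawn, with law $\mu(\cdot\mid\eta)$. The exchange matters only if $B_r(v)$ is pivotal. There are at most $Cr$ bonds for each $r$, which proves Eq. (9).

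The oscillation of $f^0$ is at most $p^f_{r_0}$, and $p_r^f$ increases with $r$. Also, the law of $\omega|_V$ given $\eta$ is within $C\delta$ of the uniform law. Write each covariance as half the mean product of differences between two independent samples. Equation (9) and its analogue for $g$ then yield

$$\operatorname{Cov}(f_H,g_H\mid\eta)\ge\operatorname{Cov}_{\rm unif}(f^0,g^0)-C\sum_{r\ge r_0}\beta_r\,p_r^fp_r^g.$$

Let $\partial_e$ denote the change of a function on opening $e$. For any $e\in V$, conditioning on $\omega_e$ and applying Harris' inequality for independent bonds [6] gives

$$\operatorname{Cov}_{\rm unif}(f^0,g^0)\ge\tfrac14\,\mathbb E_{\rm unif}[\partial_ef^0]\;\mathbb E_{\rm unif}[\partial_eg^0].$$

Whenever $f$ depends on $e$ given the exterior of $Q$, at least one of the $2^{|Q|}$ configurations of $Q$ makes $e$ pivotal. The same holds for $g$. Averaging over $e\in V$ and over $\eta$, we find

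$$\Phi(H)-\Phi(W)\ge c\sum_{e\in V}P_W(G_{v,e})-C\sum_{x\in V}\sum_{r\ge r_0}\beta_rP_W(\Pi_{v,r}).\tag{10}$$

Every bond belongs to the same number $q$ of blocks. The event $e\notin H_u$ has probability $e^{-qu}$. Given this event, $H_u$ is distributed as $H_u^e$, the union with these $q$ blocks left out. The integrand of Eq. (8) is therefore at least

$$e^{-qu}\sum_v\mathbb E\Big[c\sum_{e\in Q_v}P_{H_u^e\cup Q_v}(G_{v,e})-C\sum_{x\in Q_v}\sum_{r\ge r_0}\beta_rP_{H_u^x\cup Q_v}(\Pi_{v,r})\Big].$$

For $r\le10^{-5}w$, apply Lemma 3 with $W=H_u^x\cup Q_v$ and $W_e=H_u^e\cup Q_{v'}$. Each $v'$ arises from at most $Cr^2$ vertices $v$. These negative terms thus add up to at most $C\sum_rr^2C^r\beta_r$ times the positive ones. This factor is below one for small $\delta$. After integration over $u$, the remaining negative terms total at most $Cn^2\sum_{r>10^{-5}w}\beta_r\le Cn^2e^{-w}$. ∎

## 5 Scale invariant structure of the crack pattern

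In this section the law is $\delta$-mixing, with $\delta$ small, and has all lattice symmetries. Let $\chi$ be a colour and $\chi^*$ the other one. Let $h_\chi(x,y)$ be the probability that colour $\chi$ crosses an $x\times y$ rectangle along the side of length $x$. Planar duality gives

$$h_\chi(x,y)+h_{\chi^*}(y+1,x-1)=1,\qquad\text{hence}\qquad h_\chi(x,y)+h_{\chi^*}(y,x)\ge1.\tag{11}$$

We start with a finite size criterion of the standard kind [6].

**Lemma 4.** *There is $\alpha_0>0$ such that $h_\chi(3n,2n)>1-\alpha_0$ implies the following.*

1. *The $\chi^*$-cluster of a given vertex has mass at least $m$ with probability at most $Ce^{-cm/n^2}$.*
2. *For either colour, the cluster of a given vertex is finite with diameter at least $r$ with probability at most $Ce^{-cr/n}$.*
3. *A given vertex lies in an infinite $\chi$-cluster with probability at least $c/n$.*
4. *$h_\chi(3kn,2kn)\ge1-Ce^{-ck}$ for all integers $k\ge1$.*

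*Proof.* Four crossings of $3n\times2n$ rectangles, joined by three crossings of their overlaps, cross a $6n\times2n$ rectangle. Four such crossings form a circuit in the annulus between $\Lambda_n$ and $\Lambda_{3n}$. This circuit has probability at least $1-28\alpha_0$.

Tile the plane by cells of side $n$ centred on $n\mathbb Z^2$. Call a cell bad if the corresponding circuit around its centre is absent. Any $k$ cells include $k/64$ whose centres are $8n$ apart. By Eq. (3), they are all bad with probability at most $(30\alpha_0)^{k/64}$. There are at most $C^k$ connected sets of $k$ cells containing a given cell, counting diagonal contacts. For small $\alpha_0$, a given cell therefore belongs to a connected set of $k$ bad cells with probability at most $e^{-k}$.

Every cell met by a $\chi^*$-cluster of diameter greater than $6n$ is bad. This proves (1) and, by duality, (4). Summing over the cell in which a circuit meets the positive axis shows that a $\chi^*$-circuit of diameter at least $r$ surrounds the origin with probability at most $Ce^{-cr/n}$. This completes (2). It also shows that $\partial\Lambda_{Cn}$ meets an infinite $\chi$-cluster with probability at least $1/2$, which gives (3). ∎

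By (1) and (3), the criterion cannot hold for both colours, even at different scales. We define the correlation length by

$$\xi=\inf\{n\ge1:\ h_\chi(3n,2n)>1-\alpha_0\text{ for one of the colours}\}.\tag{12}$$

Below this length neither colour dominates.

**Proposition 2.** *If $\delta$ is sufficiently small, then for every integer $k\ge1$ there is $c(k)>0$ such that $h_\chi(kn,n)\ge c(k)$ for both colours and all $n\le\xi$.*

Step 2 of the proof adapts Tassion's two-scale construction [16]. Step 3 takes the place of the missing symmetry between the colours.

*Proof. Step 1: good scales.* A *scale* is a number $\ell=4^j$. Call it *$b$-good* for $\chi$ if $h_\chi(7\ell/2,3\ell)\ge b$. Errors denoted $o(1)$ vanish as the mesh grows at fixed ratios of lengths, uniformly in $\delta\le\delta_0$.

Apply Eq. (5) to two rectangles overlapping in a square and to the transverse crossing of that square. For $x>y$ this gives $h_\chi(2x-y,y)\ge h_\chi(x,y)^3-o(1)$. By iteration, a $b$-good scale satisfies

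$$h_\chi(k\ell,3\ell)\ge c(b,k)\qquad\text{if }\ell\ge\ell_0(b,k).\tag{13}$$

Four such crossings and Eq. (5) produce a circuit between $\Lambda_{3\ell}$ and $\Lambda_{6\ell}$. Its probability is bounded below in terms of $b$, also conditionally on the bonds of $\Lambda_{2\ell}$.

Set

$$\Gamma=4^{10},\qquad b_1=8^{-7}\Gamma^{-2},\qquad\alpha_1=\min(b_1,\alpha_0/4).$$

There is an integer $K(b)$ such that any $K(b)$ large $b$-good scales yield at least one of their circuits with probability at least $1-\alpha_1$.

We choose the remaining constants in the following order. Let $K=K(b_1)$ and $N=\frac72\,4^{10K+2}$. Choose $0<b_2\le\min(b_1,\alpha_1^N/2)$ so that every large scale is $2b_2$-good for independent percolation at density $1/2$. This is possible by the Russo–Seymour–Welsh theorem [6]. Finally, choose a multiple $M$ of $10K$ with $M/(50K)\ge K(b_2)+3$.

The $i$th *range* consists of the scales $4^j$ with $iM\le j<(i+1)M$. We prove by induction:

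$(*)$ If $i\ge i_0$ and $3\cdot4^{(i+1)M}\le\xi$, then each colour has at least $K(b_2)+2$ scales in range $i$ that are $b_2$-good.

Take $i_0$ so large that all errors $o(1)$ below are negligible. Then take $\delta$ so small that $(*)$ holds for $i=i_0$ by comparison with independent percolation.

Assume $(*)$ for range $i$, put $w=4^{iM}$, and consider range $i+1$. Discard the two largest scales of range $i$. The remaining good scales show that, for each colour and each $\ell$ in range $i+1$,

$$\mathbb P(\text{a circuit of that colour in }\Lambda_{\ell/4}\text{ surrounds }\Lambda_w)\ge1-\alpha_1.\tag{14}$$

*Step 2: one colour has many $b_1$-good scales.* Say that $\chi$ *leads* at $\ell$ if $h_\chi(2\ell,2\ell)\ge1/2$. Let $E_\ell[y,y']$ be the event that colour $\chi$ joins the left side of $\Lambda_\ell$ to $\{\ell\}\times[y,y']$ inside $\Lambda_\ell$. If $\chi$ leads, reflection symmetry gives $\mathbb P(E_\ell[0,\ell])\ge1/4$.

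Fix $\chi$, and go upward through the scales of range $i+1$ at which it leads. Keep a pair $(x,\ell')$, initially $(w,w)$. If $\Gamma x<\ell$ and $\mathbb P(E_\ell[\Gamma x,\ell])\ge1/8$, replace the pair by $(\Gamma x,\ell)$. Since $x<4^{2M}w$ throughout, there are at most $M/5$ replacements. We show that every other leading scale is $b_1$-good.

At such a scale, $\mathbb P(E_\ell[0,\min(\Gamma x,\ell)])\ge1/8$. Some target $[jx,(j+1)x]$ is therefore reached with probability at least $1/(8\Gamma)$. Translate this event so that its target becomes $\{\ell'\}\times[0,x]$. Call the result $E$, and let $E'$ be its mirror image in the vertical axis.

If the pair is still $(w,w)$, the paths of $E$ and $E'$ both meet any circuit as in Eq. (14). By Eq. (5), both paths exist and are joined with probability at least $(8\Gamma)^{-2}-\alpha_1-o(1)\ge b_1$.

Otherwise $\ell'\le\ell/4$ is a leading scale and $\mathbb P(E_{\ell'}[x,\ell'])\ge1/8$. Intersect this event with its three images under reflections in the axes, and with a vertical crossing of $\Lambda_{\ell'}$. The five paths form one cluster in $\Lambda_{\ell'}$. This cluster touches each vertical side both at height at least $x$ and at height at most $-x$. The path of $E$ comes from outside $\Lambda_{\ell'}$, never passes to the right of its right side, and ends between these contacts. It must therefore meet the cluster, and so must the path of $E'$. The seven events are admissible with mesh $w$. By Eq. (5), they occur together with probability at least $\frac12\,8^{-4}(8\Gamma)^{-2}-o(1)\ge b_1$.

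In both cases the joined paths cross a rectangle of length $4\ell-2\ell'\ge7\ell/2$ and height at most $3\ell$. So $\ell$ is $b_1$-good.

By Eq. (11), some colour leads at $M/2$ or more scales of the range. This colour, now called $\chi$, has at least $3M/10$ scales that are $b_1$-good. This is more than $(*)$ requires for $\chi$.

*Step 3: the other colour.* Divide the range into groups of $10K$ consecutive scales. Groups with fewer than $K$ of the good scales just found contain at most $M/10$ of them in total. Hence at least $M/(50K)$ groups contain $K$ or more.

Take such a group, other than the last group of the range. Let $y$ be its smallest scale and put $\ell=4^{10K+2}y$, which belongs to the range. With probability at least $1-\alpha_1$, a $\chi$-circuit in $\Lambda_{\ell/4}$ surrounds $\Lambda_y$.

Suppose that $\ell$ is not $b_2$-good for $\chi^*$. By Eq. (11), $h_\chi(3\ell,7\ell/2)>1-b_2$. Split the right side of this rectangle into $N$ segments of length $y$. Let $A_j$ be the event that a $\chi$-crossing reaches segment $j$. Any union of these events is again a connection event, and two events have the same covariance as their complements. Repeated use of Eq. (5) thus gives

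$$\prod_{j=1}^N\big(1-\mathbb P(A_j)\big)\le b_2+o(1)\le\alpha_1^N.$$

Some $A_j$ therefore has probability at least $1-\alpha_1$.

Combine this event with its reflection in the right side and with the circuit translated to an endpoint of segment $j$. A union bound gives $h_\chi(6\ell,4\ell)\ge1-3\alpha_1>1-\alpha_0$. This contradicts $2\ell<\xi$. Consequently $\chi^*$ has at least $M/(50K)-1$ scales that are $b_2$-good, and $(*)$ follows.

For every large $n\le\xi$, statement $(*)$ supplies for each colour a $b_2$-good scale with $4^{-2M}n\le3\ell\le n$. Equation (13) then proves the proposition. The remaining values of $n$ are bounded in terms of $k$ and are covered by finite energy. ∎

Let $\pi_\chi(k)$ be the probability that colour $\chi$ joins the origin to $\partial\Lambda_k$. A crossing of a square starts at one of $k+1$ vertices. On the other hand, each scale $4^j<k/6$ provides a blocking circuit with conditional probability at least $c$. Hence there is an absolute constant $a\in(0,1/4]$ such that

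$$c/k\le\pi_\chi(k)\le Ck^{-2a},\qquad1\le k\le\xi.\tag{15}$$

## 6 Critical behaviour of the shrinking layer

We now fix $\delta$ small enough for Sections 4 and 5 and for Lemma 5 below.

**Theorem.** *There is $\kappa_0>0$, depending only on the threshold law, such that the following holds for $\kappa\le\kappa_0$. In particular, at any fixed $s$ and $D_b$ it holds for all sufficiently large finite $D_s/D_b$. There is a critical damage $d_c$ with $|d_c-\frac12|\le C\kappa$ such that, for $\Delta=|d-d_c|\le c$:*

1. *The correlation length is infinite at $d_c$. On both sides of $d_c$,*
$$c\,\Delta^{-1-a}\le\xi\le C\Delta^{-1/a}.$$
2. *The order parameter is zero for $d\ge d_c$. For $d<d_c$,*
$$c\,\Delta^{1/a}\le P_\infty\le C\Delta^{a}.$$
3. *On both sides of $d_c$, the average fragment mass satisfies*
$$c\,\Delta^{-1/3}\le M_{av}\le C\Delta^{-2/a}.$$
4. *Both cracks and intact beams cross a $kn\times n$ rectangle lengthwise with probability at least $c(k)$ whenever $n\le\xi$. At $d_c$ this holds for every $n$.*
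5. *At $d_c$, the fragment mass satisfies $c/m\le\mathbb P(|\mathcal C|\ge m)\le Cm^{-a}$ for all $m\ge1$. For $d>d_c$, it satisfies $\mathbb P(|\mathcal C|\ge m)\le Ce^{-cm/\xi^2}$.*

Since beams never heal, the two phases extend to all smaller and all larger damage.

For the proof we need the speed at which crossing probabilities change. Fix a colour. Let $f$ be the indicator of its lengthwise crossing of a $3n\times2n$ rectangle, and put

$$h=\mathbb Ef,\qquad I=\sum_e\mathbb P(e\text{ is pivotal for }f),\qquad\Sigma_n=\sum_{k=0}^n\pi_\chi(k).$$

The value of $f$ changes exactly when an intact pivotal beam breaks. In the window of Lemma 2, the rate bounds and finite energy give

$$c\int_t^{t'}I\le|h(t')-h(t)|\le C\int_t^{t'}I,\qquad c(t'-t)\le d(t')-d(t)\le C(t'-t)\tag{16}$$

for $t<t'$. These inequalities hold on every large torus and pass to the limit.

**Lemma 5.** *For a $\delta$-mixing law with the lattice symmetries and small $\delta$,*

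$$h(1-h)\le C\,\frac{\Sigma_n}{n}\,(I+1),\qquad I^2\le Cn\Sigma_n.\tag{17}$$

For independent bonds these are the decision tree inequalities of Refs. [17] and [18]. To prove the first, we use the sequential sampling of Ref. [19], and replace its monotonicity assumption by a disagreement estimate of the type introduced in Ref. [20].

*Proof.* Choose a vertical line of the rectangle. Reveal, one at a time, the bonds of the rectangle touching the open clusters of this line. This determines $f$. Let $X_e$ indicate that $e$ is revealed. This requires an end of $e$ to be connected to the line. Averaged over the $3n+1$ lines, $\mathbb EX_e$ is therefore at most $C\Sigma_n/n$. The bounds below are linear in $\mathbb EX_e$, so we may fix the line and average at the end.

*First inequality.* Take independent uniform variables $U_j,V_j$. Generate $\omega$ in the order of exploration $e_1,e_2,\dots$, comparing $U_j$ with the conditional probability that $e_j$ is open. Let $L$ be the number of revealed bonds, and complete the order by a fixed rule after step $L$.

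Generate $Y^k$ in the same order, with conditional probabilities given its own earlier values. Use $U_j$ for $k<j\le L$ and $V_j$ otherwise. Then $f(Y^0)=f(\omega)$, and the last $Y^k$ is an independent copy of $\omega$. Hence

$$2h(1-h)\le\sum_k\mathbb P\big(k\le L,\ f(Y^{k-1})\ne f(Y^k)\big).$$

Condition on $U_1,\dots,U_k$, which determine $e_k$ and whether $k\le L$. The configuration $Y^k$ still has the law of $\omega$, because every step uses a fresh uniform variable.

Condition also on $Y^k=y$. At any stage, the probability of completing $y$ depends only on the values of $Y^k$ assigned so far. This conditioning therefore merely restricts the uniform variable used at each step to an interval of length at least $1/3$. By Eq. (3), a step $j>k$ creates a disagreement between $Y^{k-1}$ and $Y^k$ with conditional probability at most $3\delta^r$. Here $r$ is the distance to the nearest earlier disagreement.

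Following nearest earlier disagreements backwards leads to $e_k$. A given chain $e_k=z_0,z_1,\dots,z_p$ of this kind has probability at most $\prod_i3\delta^{|z_i-z_{i-1}|}$. Summing over chains, the disagreements reach distance $r$ with conditional probability at most $(C\delta)^r$.

Let $v_e$ be an end of $e$. If $f$ changes and all disagreements lie in $B_r(v_{e_k})$, that diamond is pivotal in $Y^k$. It follows that

$$h(1-h)\le C\sum_e\mathbb EX_e\sum_{r\ge r_0}(C\delta)^{r-r_0}\,\mathbb P\big(B_r(v_e)\text{ is pivotal}\big).$$

For $r\le10^{-5}n$, apply Lemma 3 with $g=f$, mesh $n$, and $W=W_e=\emptyset$. With finite energy, it bounds the last probability by $C^r$ times the sum of the pivotal probabilities of the bonds within distance $Cr$. The sum over $e$ and these $r$ is at most $CI$. Larger $r$ contribute at most $Cn^2e^{-n}\le C$. Inserting the averaged bound on $\mathbb EX_e$ proves the first inequality.

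*Second inequality.* Let $p_e$ be the conditional probability that $e$ is open given the rest of the rectangle, and put

$$\sigma_e=\frac{\mathbf 1\{e\text{ open}\}-p_e}{p_e(1-p_e)}.$$

For every function $\phi$ of the rectangle, $\mathbb E[\phi\sigma_e]=\mathbb E[\partial_e\phi]$. The function $f(1-X_e)$ does not depend on $e$. Therefore $I=\mathbb E[f\sum_eX_e\sigma_e]$.

Let $X_{ee'}$ indicate that both bonds are revealed, with $e$ before $e'$. It does not depend on the state of $e'$, so Eq. (3) gives

$$\big|\mathbb E[X_{ee'}\sigma_e\sigma_{e'}]\big|=\big|\mathbb E[X_{ee'}\partial_{e'}\sigma_e]\big|\le C\delta^{|e-e'|}\,\mathbb EX_e.$$

The Cauchy–Schwarz inequality now yields $I^2\le\mathbb E\big(\sum_eX_e\sigma_e\big)^2\le C\sum_e\mathbb EX_e$. Averaging over the line completes the proof. ∎

*Proof of the Theorem.* For $n\le\xi$, Proposition 2 and Eq. (11) give $h(1-h)\ge c$. Equation (15) gives $\Sigma_n\le Cn^{1-2a}$. Lemma 5 therefore implies

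$$c\,n^{2a}\le I+1\le Cn^{1-a},\qquad\Sigma_n\ge c\,n^{1/3}.\tag{18}$$

The last bound comes from inserting the second inequality of Eq. (17) into the first, as was done for independent variables in Ref. [21].

*The critical point.* By Eq. (4), if $|P_{th}(st)-\frac12|>C\kappa$, one colour stochastically dominates independent bond percolation of density above $1/2$. Its crossing probabilities then tend to one by Kesten's theorem [6]. For small $\kappa$, the criterion in Eq. (12) thus holds for intact beams at the start of the time window, and for cracks at its end.

Crossing probabilities are continuous and monotone in time. The two criteria therefore hold on disjoint, relatively open, initial and final intervals of the window. Between them lies a nonempty closed interval on which $\xi=\infty$. Moreover, $\xi$ does not decrease as this interval is approached from either side.

By Eqs. (16) and (18), a time interval on which $\xi\ge n$ has length at most $Cn^{-2a}$. The closed interval is thus a single point $t_c$. Put $d_c=d(t_c)$. Equation (4) gives $|d_c-\frac12|\le C\kappa$, and Eq. (16) makes $\Delta$ comparable to $|t-t_c|$. The bound on interval lengths also yields $\xi\le C\Delta^{-1/a}$.

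*The lower bound on $\xi$.* We argue as in Ref. [22]. Let $t\ne t_c$, and consider the colour satisfying the criterion at time $t$. By Lemma 4, there is an absolute integer $k$ such that $h(t)\ge1-\alpha_0/2$ for $n=k\xi(t)$. On the other hand, $h(t_c)\le1-\alpha_0$. At all intermediate times the correlation length is at least $n/k$, so Eqs. (15) and (17) still give $I\le Cn^{1-a}$. By Eq. (16), $\alpha_0/2\le C\Delta\,\xi^{1-a}$. This completes statement 1.

*The order parameter and the masses.* Equation (15) gives $P_\infty=0$ at $d_c$, and hence beyond it. For $d<d_c$, Lemma 4 and Eq. (15) give $c/\xi\le P_\infty\le C\xi^{-2a}$. Statement 2 follows from statement 1.

Statement 4 is Proposition 2. A fragment reaching distance $m$ has mass at least $m$, and a fragment of mass at least $m\ge2$ reaches distance $c\sqrt m$. Statement 5 thus follows from Eq. (15) and Lemma 4.

Finally, $\mathbb P(|\mathcal C|<\infty)\ge c$ by finite energy, so Lemma 4 gives $M_{av}\le C\xi^2$. Whatever the configuration in $\Lambda_\xi$, a crack circuit surrounds this box with conditional probability at least $c$. For large $\xi$ this follows from Propositions 1 and 2 and Eq. (3), and for bounded $\xi$ from finite energy. Using Eq. (18) for intact beams,

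$$M_{av}\ge\sum_{k=0}^{\xi}\mathbb P\big(\mathcal C\text{ is finite and meets }\partial\Lambda_k\big)\ge c\,\Sigma_\xi\ge c\,\xi^{1/3}.$$

Together with statement 1, this proves statement 3. ∎

## 7 Discussion

The continuity of the damage to fragmentation transition was inferred in Ref. [4] from data collapse. For the lattice model at strong finite adhesion it is now a theorem about the infinite system. A jump of the order parameter is excluded, and so are an extended critical phase and a crossover to noncritical behaviour at very large sizes. The critical damage approaches the percolation threshold at least as fast as $(D_s/D_b)^{-1/2}$.

If the usual exponents exist, our bounds imply

$$1<\nu<\infty,\qquad0<\beta\le\nu,\qquad\nu/3\le\gamma\le2\nu,\qquad2<\tau\le3,$$

where the number of critical fragments of mass $m$ scales as $m^{-\tau}$. The percolation values satisfy all of these inequalities.

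The theorem also refines the description of fragment masses. Reference [4], using data at $D_s/D_b=0.08$, described the distribution as having a characteristic size at $d_c$ and as log-normal above it. In the regime treated here there is no characteristic mass at $d_c$. Above $d_c$ the tail decays at least exponentially, so a log-normal form can hold only over an intermediate range of masses.

The mechanics enters only through Lemma 2. Propositions 1 and 2 apply to every sufficiently mixing bond model with the symmetries of the square lattice, whatever the sign of its interactions. For such a model, either one colour has exponentially small clusters, or both colours satisfy crossing bounds at all scales. Within this class, the result removes the positive association needed in Refs. [7, 8] and the symmetry between the states needed in Ref. [12].

Several questions remain open. We have not shown that the exponents equal those of percolation. The constant $\kappa_0$ produced by the proof is extremely small, so the theorem does not reach the adhesion strengths simulated in Ref. [4], nor does it cover their Voronoi geometry. The required adhesion also grows as the shrinkage rate decreases. At weak adhesion, and in the strictly quasi-static limit, strains need not increase monotonically and breaking events can form avalanches. Treating these regimes requires a replacement for Lemma 2.
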